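\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,amsthm,esint}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\BMO}{\mathrm{BMO}_{\cG}(\X)}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
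\newcommand{\lav}[2]{\langle #1\rangle^{-}_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Garnett-Jones Theorem on Product Measure Spaces]
{Strong BMO and the Garnett-Jones Theorem on Product Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Garnett-Jones theorem states that the distance from a function in BMO to $L^\infty$ is comparable to the reciprocal of the best exponent in its John-Nirenberg inequality. We prove this theorem for strong BMO, defined by rectangles, in every dimension, which answers a question left open by Nielsen and \v{S}iki\'{c}. The proof is measure-theoretic and applies to every finite product of Denjoy families. For two factors we also extend Neugebauer's theorem on inserting an $A_p$ weight between two weights. It follows that a power bump condition on rectangles suffices for the two-weight boundedness of bi-parameter singular integrals. The main tool is a covering lemma for crossing families of horizontal and vertical segments, whose loss is logarithmic in the densities and independent of the number of scales.
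\end{abstract}

\maketitle

\section{Introduction}

The inequality of John and Nirenberg \cite{jn} shows that a function of bounded mean oscillation on the cubes of $\R^n$ is exponentially integrable, at a rate controlled by its BMO norm. The norm does not determine the rate, since adding a bounded function leaves the rate unchanged. Garnett and Jones \cite{gj} proved that this is the only ambiguity: the number
\begin{equation}\label{defeps}
\eps(f)=\inf\left\{\eps>0:\ \sup_Q\fint_Q e^{|f-f_Q|/\eps}<\infty\right\}
\end{equation}
is comparable to the distance in BMO from $f$ to $L^\infty$. Their result is the real-variable form of the Helson-Szeg\H{o} theorem \cite{hs}. Jones \cite{jones} later derived it from the factorization of Muckenhoupt weights, Varopoulos \cite{var} gave a probabilistic proof, and Uchiyama \cite{uch} carried the underlying construction to spaces of homogeneous type.

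Much of the classical theory survives when cubes are replaced by rectangles with sides parallel to the axes. The resulting space, strong BMO, satisfies the John-Nirenberg inequality with the one-dimensional exponent \cite{kor}. There is also a Helson-Szeg\H{o} theorem in two variables, due to Cotlar and Sadosky \cite{cs}, but it provides a separate bounded correction for each variable. A Garnett-Jones theorem requires a single bounded function whose removal reduces the oscillation in all the variables at once. Jones's argument does not supply one. It rests on the theorem of Coifman and Rochberg \cite{cr} that $(Mg)^\delta\in A_1$ for $0<\delta<1$, and this is false for the strong maximal function \cite{soria}.

These questions have also been studied for general bases. Nielsen and \v{S}iki\'{c} \cite{ns} reduced the Garnett-Jones theorem to a decomposition property of $A_2$ weights, and left open whether the theorem holds for rectangles. Dafni, Gibara, and Lavigne \cite{dgl} asked which parts of the theory of BMO can be recovered on a measure space $\X$ carrying only a collection of sets $\cG$. They proved the John-Nirenberg inequality for the space $\BMO$ when $\cG$ is what they call a Denjoy family. They also showed that the inequality is equivalent to a Helson-Szeg\H{o} property, whose weak form is the easier half of the Garnett-Jones theorem.

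The present paper proves the other half, in that setting and with any number of parameters. Here $\eps(f)$ is defined by \eqref{defeps} with the supremum taken over $\cG$, and the distance is measured in $\BMO$.

\begin{theorem}\label{main}
Let $\cG=\cG_1\times\dots\times\cG_n$ be a product of Denjoy families on $\sigma$-finite measure spaces. Then, for every $f\in\BMO$,
$$
c\,\eps(f)\leq\dist(f,L^\infty)\leq C\,\eps(f)\,,
$$
where $c,C>0$ depend only on $n$ and the doubling constants. For strong BMO on $\R^n$ one may take $c=2/e$ and $C=C_0n^2\log(2n)$, with $C_0$ absolute.
\end{theorem}

In Section 3, we prove the geometric fact that takes the place of the Coifman-Rochberg theorem. Suppose that a family of horizontal segments crosses a family of vertical segments. We find one rectangle in which the segments of each family that lie \emph{entirely inside it} are as dense as the crossing suggests, up to a logarithm -- see Proposition \ref{crossing}. The lemma is used repeatedly, so it is essential that the loss be smaller than any power.

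In Section 4, this is applied to Muckenhoupt weights. After an arbitrarily small change of exponent, the constant of an $A_p$ weight can be brought down to a universal value by a bounded factor:

\begin{theorem}\label{weights}
Let $\cG$ be as in Theorem \ref{main}, $1<p<\infty$, and $0<\theta<1$. For every $w\in A_p(\X,\cG)$ there is a weight $\widetilde w$ such that
$$
w^\theta\leq\widetilde w\leq[w]_{A_p}^{n\theta}\,w^\theta\qquad\text{and}\qquad[\widetilde w]_{A_p}\leq\left(\frac{2n}{1-\theta}\right)^{Cn^2},
$$
where $C$ depends only on $p$ and the doubling constants.
\end{theorem}

With two factors we obtain more, namely the analogue for rectangles of a theorem proved for cubes by Neugebauer \cite{neu}.

\begin{theorem}\label{insertion}
Let $\cG=\cG_1\times\cG_2$ be as in Theorem \ref{main}, $1<p<\infty$, and $r>1$. If two weights satisfy
\begin{equation}\label{bump}
\sup_{G\in\cG}\left(\fint_Gu^r\right)\left(\fint_Gv^{-r/(p-1)}\right)^{p-1}\leq1\,,
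\end{equation}
then there is a weight $w$ with $u\leq w\leq v$ and $[w]_{A_p}\leq C$, where $C$ depends only on $p$, $r$, and the doubling constants.
\end{theorem}

Under \eqref{bump}, every one-weight $A_p$ inequality in two parameters therefore becomes a two-weight inequality -- see Corollary \ref{operators}. Power bump theorems were known for the strong maximal function \cite{perez} and for product fractional integrals \cite{sw}. We know of no earlier one for the double Hilbert transform. The usual one-parameter route, sparse domination, fails in this setting even for the strong maximal function \cite{bcor}.

Theorem \ref{main} is deduced in Section 5. Section 6 contains examples. They show, in particular, that $C$ must grow with $n$ and that the John-Nirenberg inequality alone does not imply the Garnett-Jones theorem.

\section{Preliminaries}

\subsection{Mean oscillation and weights}

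All measure spaces are $\sigma$-finite, products carry the product $\sigma$-algebra, and $|E|$ denotes the measure of $E$ in the space to which it belongs. As in \cite{dgl}, a collection of \emph{generators} on $\X=(X,\mathcal M,\mu)$ is a cover $\cG$ of $X$ by sets of positive and finite measure. We write $\av fG=\fint_Gf$. The space $\BMO$ consists of the real functions, integrable on each generator, for which
$$
\|f\|_{\BMO}=\sup_{G\in\cG}\fint_G|f-\av fG|<\infty\,.
$$
We use the John-Nirenberg property (JNP) in its integral form: there is $c>0$ such that $\fint_Ge^{c|f-\av fG|}\leq2$ whenever $G\in\cG$ and $\|f\|_{\BMO}\leq1$.

A \emph{weight} is a measurable function that is positive and finite almost everywhere. Fix $1<p<\infty$, let $p'=p/(p-1)$ and $q=1/(p-1)=p'/p$, and set
$$
\lav vG=\av{v^{-q}}G^{-1/q}\,.
$$
Then $[w]_{A_p}$ is the least $A$ such that $\av wG\leq A\lav wG$ for all $G\in\cG$, and $w\in A_p(\X,\cG)$ if it is finite. Jensen's inequality gives
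\begin{equation}\label{A2}
[e^f]_{A_2}^{1/2}\leq\sup_{G\in\cG}\fint_Ge^{|f-\av fG|}\leq2[e^f]_{A_2}\,,\qquad\|f\|_{\BMO}\leq\log\left(2[e^f]_{A_2}\right).
\end{equation}
In particular, $\eps(f)=\inf\{\eps>0:e^{f/\eps}\in A_2(\X,\cG)\}$.

\subsection{Admissible families}

\begin{definition}\label{admissible}
We say that a collection of generators $\cG$ is admissible, with doubling constant $b\geq2$, if the following hold.
\begin{enumerate}
\item[(A1)] Every $G\in\cG$ has a double $G'\in\cG$, with $|G'|\leq b|G|$, which contains each $H\in\cG$ such that $H\cap G\neq\emptyset$ and $|H|\leq|G|$.
\item[(A2)] If $g\geq0$ is measurable and $\av gG\leq1$ for all $G\in\cG$, then $g\leq1$ almost everywhere.
\end{enumerate}
\end{definition}

We need only two facts about Denjoy families \cite[Definition 5.2]{dgl}. They are admissible, since the Denjoy doubling property implies (A1) and the weak differentiation property implies (A2). They also have the JNP, with a constant depending only on $b$ \cite[Theorem 1.2]{dgl}. The intervals of $\R$ and the cubes of $\R^d$ are Denjoy families.

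The product $\cG\times\cH$ consists of all sets $G\times H$ with $G\in\cG$ and $H\in\cH$. Property (A1) does not pass to products, but the other two properties do.

\begin{lemma}\label{products}
Let $\cG$ and $\cH$ be collections of generators on $X$ and $Y$ satisfying (A2). Then $\cG\times\cH$ satisfies (A2). If both have the JNP, then so does $\cG\times\cH$.
\end{lemma}

\begin{proof}
We begin with a remark on null sets. Let $F\geq0$ be measurable on a product $Z\times Y$, and consider a family of absolutely continuous probability measures $\nu$ on $Z$. Suppose that, for each $\nu$, we have $\int F(z,y)\,d\nu(z)\leq K$ for almost every $y$. Then one exceptional null set serves for all $\nu$. Indeed, $F$ remains measurable when $Z$ is given a suitable countably generated $\sigma$-finite sub-$\sigma$-algebra $\mathcal A$. The densities of the measures $\nu|_{\mathcal A}$ lie in the separable space $L^1(\mathcal A)$, so countably many of them are dense among all. Fatou's lemma extends the bound from these to the others.

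Suppose that $g\geq0$ and $\av g{G\times H}\leq1$ for all $G,H$. By (A2) for $\cH$ and the remark, for almost every $y$ we have $\av{g(\cdot,y)}G\leq1$ for all $G$. By (A2) for $\cG$, $g\leq1$ almost everywhere.

Now let $f$ have BMO norm at most $1$ with respect to $\cG\times\cH$. For each $G$, the function
$$
y\mapsto\fint_G\fint_G|f(x,y)-f(x',y)|\,dx\,dx'
$$
has mean at most $2$ on every $H$. By (A2) and the remark with $Z=X\times X$, almost every slice $f(\cdot,y)$ has BMO norm at most $2$. Also, $\phi(y)=\av{f(\cdot,y)}G$ has BMO norm at most $1$. Write $f-\av f{G\times H}=(f-\phi)+(\phi-\av\phi H)$. The JNP for the product follows from that of the factors and the Cauchy-Schwarz inequality.
\end{proof}

A family of sets of positive and finite measure is \emph{nested} if any two members are disjoint or comparable under inclusion. The next lemma is a measure-theoretic version of the familiar construction of adjacent dyadic systems, see \cite{hk}.

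\begin{lemma}\label{nested}
Let $\cG$ satisfy (A1) and let $\mathscr F\subset\cG$ be finite. There are at most $3\lceil b^5\rceil$ finite nested families such that
\begin{enumerate}
\item[(i)] each $G\in\mathscr F$ lies in a member $D$ of one of them with $|D|\leq b^3|G|$; and,
\item[(ii)] each member $D$ lies in a generator $\widehat D$ with $|\widehat D|\leq b|D|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $G$ has level $k$ if $b^k\leq|G|<b^{k+1}$. Among the members of $\mathscr F$ of level $k$, choose a maximal disjoint family $\mathscr N_k$ greedily, in order of decreasing measure. Each member of level $k$ then lies in $N'$ for some $N\in\mathscr N_k$, and $|N''|<b^{k+3}$.

Fix $N\in\mathscr N_k$ and consider all $M\in\mathscr N_k$ for which $M''$ meets $N''$. Let $L$ be one of these sets $M''$ with largest measure. Then $N''\subset L'$, so every such $M''$ meets $L'$ and lies in $L''$. As $|L''|<b^{k+5}$, there are fewer than $b^5$ such $M$. Hence $\mathscr N_k$ can be coloured with $\lceil b^5\rceil$ colours so that the sets $N''$ of each colour are disjoint.

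Group the sets $N$ by their colour and their level modulo $3$. Within a group, define $D(N)$ by induction on the level, as the union of $N'$ and all $D(M)$ of lower level that meet $N'$. By induction $D(N)\subset N''$, because each such $D(M)$ lies in $M''$ and $|M''|\leq|N'|$. This gives (i) and (ii).

Within a group, the sets $D(N)$ of one level are disjoint. Suppose that $D(M)$ has lower level than $D(N)$ and meets it. If it meets $N'$, it lies in $D(N)$. Otherwise it meets some $D(M_1)\subset D(N)$, of lower level than $D(N)$, that meets $N'$. By induction $D(M)$ and $D(M_1)$ are comparable, and necessarily $D(M)\subset D(M_1)$. So each group gives a nested family.
\end{proof}

\section{Crossing Families of Segments}

Throughout this section, $\cI$ and $\cJ$ are finite nested families in measure spaces $X$ and $Y$. No doubling is assumed.

\subsection{A selection lemma}

In the following lemma, disjoint sets $B_j$ arrive one at a time, and we may close members of $\cI$ to further arrivals. The aim is to keep the accepted arrivals sparse in every $I$ while closing few sets, and to do so without knowing the future. As in \cite{cf}, a set is selected according to the size of its uncovered part. Here that size is followed through all its dyadic values.

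\begin{lemma}\label{selection}
Let $\lambda>0$ and $N\in\N$. Let $B_1,\dots,B_m\subset X$ be disjoint measurable sets, and let $\cA_1,\dots,\cA_m\subset\cI$ satisfy $|B_j\cap I|\leq\lambda|I|$ for $I\in\cA_j$. One can choose $\cS_j\subset\cA_j$, by a rule that uses only $B_1,\cA_1,\dots,B_j,\cA_j$, so that, with $\Theta_j$ the union of the members of $\cS_1\cup\dots\cup\cS_j$,
\begin{enumerate}
\item[(i)] $\displaystyle\sum_j\sum_{I\in\cS_j}|I|\leq\frac{2N}\lambda\sum_j|B_j|$; and,
\item[(ii)] $\displaystyle\sum_{j:\,I\in\cA_j}|(B_j\cap I)\setminus\Theta_j|\leq(2N\lambda+2^{-N})|I|$ for every $I\in\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\Theta_0=\emptyset$. For $0\leq k<N$, say that $I$ has \emph{class} $k$ at time $j$ if
$$
2^{-k-1}|I|<|I\setminus\Theta_{j-1}|\leq2^{-k}|I|\,.
$$
The times at which this holds form an interval. If it is nonempty, denote its first element by $s_k(I)$.

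At time $j$, repeat the following step for as long as possible. Select the first $I\in\cA_j$, in a fixed enumeration of $\cI$, such that
\begin{itemize}
\item $I$ has some class $k<N$ at time $j$,
\item the part $E_I$ of $I$ not covered by the sets selected so far still satisfies $|E_I|>2^{-k-1}|I|$, and
\item $\sum_{i=s_k(I)}^j|B_i\cap I|\geq\lambda|I|$.
\end{itemize}
The sets selected at time $j$ form $\cS_j$. No set is selected twice, and the sets $E_I$ are pairwise disjoint.

To prove (i), fix $k$ and consider the sets selected while in class $k$. To such a set $I$, selected at time $t(I)$, associate the box $I\times[s_k(I),t(I)]$. Go through these sets, supersets before subsets, and retain a set if its box is disjoint from the boxes already retained. The box of every $I$ then meets the box of a retained set $I^*\supset I$. In particular, $t(I)\geq s_k(I^*)$, and so
$$
E_I\subset I\setminus\Theta_{t(I)-1}\subset I^*\setminus\Theta_{s_k(I^*)-1}\,.
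$$
The last set has measure at most $2^{-k}|I^*|$. Since the $E_I$ are disjoint, and so are the retained boxes,
$$
\sum_I|I|\leq2^{k+1}\sum_I|E_I|\leq2\sum_{I^*}|I^*|\leq\frac2\lambda\sum_{I^*}\sum_{i=s_k(I^*)}^{t(I^*)}|B_i\cap I^*|\leq\frac2\lambda\sum_i|B_i|\,.
$$
Summing over $k$ gives (i).

To prove (ii), fix $I$ and let $[s,t]$ be the interval of times at which it has class $k$. If $s\leq j<t$ and $I\in\cA_j$, then $I$ still satisfies the first two conditions when the selection at time $j$ ends. It must therefore violate the third. Using the largest such $j$, we see that these times contribute less than $\lambda|I|$ to the sum in (ii). The time $t$ contributes at most $\lambda|I|$ by hypothesis. Thus the $N$ classes contribute at most $2N\lambda|I|$. At the remaining times, the sets $(B_j\cap I)\setminus\Theta_j$ are disjoint subsets of one set of measure at most $2^{-N}|I|$.
\end{proof}

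\subsection{The crossing lemma}

A \emph{horizontal system} is a family of pairwise disjoint sets $I\times Y_I$, $I\in\cI$, where each $Y_I\subset Y$ has finite measure. We think of it as made of the segments $I\times\{y\}$, $y\in Y_I$. A \emph{vertical system} $\{X_J\times J\}_{J\in\cJ}$ is defined likewise. Given one of each, with unions $U$ and $V$ respectively, write
$$
P(I,J)=\frac1{|I||J|}\sum_{I_1\subset I}|I_1|\,|Y_{I_1}\cap J|\,,\qquad
Q(I,J)=\frac1{|I||J|}\sum_{J_1\subset J}|X_{J_1}\cap I|\,|J_1|\,.
$$
These are the densities in $I\times J$ of the horizontal, respectively vertical, segments that lie entirely in $I\times J$. The set $U\cap V$ is the disjoint union of the sets
$$
Z_{I,J}=(I\cap X_J)\times(J\cap Y_I)\,.
$$

\begin{lemma}\label{onesided}
Let $\delta>0$, $N\in\N$, and let $\mathscr B$ be a set of pairs $(I,J)$ with $Q(I,J)\leq\delta$. Then
$$
\sum_{(I,J)\in\mathscr B}|Z_{I,J}|\leq N\left(8N^2\delta+2^{-N}\right)|U|+2^{-N}|V|\,.
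$$
\end{lemma}

\begin{proof}
Let $\lambda=4N\delta$ and $\cA_J=\{I:(I,J)\in\mathscr B\}$. For $I\in\cA_J$ we have $|X_J\cap I|\leq\delta|I|\leq\lambda|I|$.

For $y\in Y$, list the members of $\cJ$ containing $y$ as $J_1\supsetneq\dots\supsetneq J_m$. The sets $X_{J_j}$ are disjoint, so Lemma \ref{selection} applies with $B_j=X_{J_j}$ and $\cA_j=\cA_{J_j}$. The choice at time $j$ depends only on $J_j$ and the members of $\cJ$ containing it. We may therefore write $\cS_J$ and $\Theta_J$ for the outcome, independently of $y\in J$.

Let $\widetilde X_J=X_J\cap\Theta_J$. These sets define a smaller vertical system, with union $\widetilde V$ and crossing sets $\widetilde Z_{I,J}$. A point of $\Theta_J$ lies in some $I\in\cS_{J^*}$ with $J^*\supset J$, and $Q(I,J^*)\leq\delta$. By Lemma \ref{selection}(i),
$$
|\widetilde V|\leq\sum_{J^*}\sum_{I\in\cS_{J^*}}\sum_{J\subset J^*}|X_J\cap I||J|
\leq\delta\int_Y\sum_{J^*\ni y}\sum_{I\in\cS_{J^*}}|I|\,dy\leq\frac{2N\delta}\lambda|V|=\frac{|V|}2\,.
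$$
By Lemma \ref{selection}(ii),
$$
\sum_{(I,J)\in\mathscr B}|Z_{I,J}\setminus\widetilde Z_{I,J}|
=\sum_I\int_{Y_I}\ \sum_{J\ni y:\,I\in\cA_J}|(X_J\cap I)\setminus\Theta_J|\,dy\leq\left(8N^2\delta+2^{-N}\right)|U|\,.
$$
The smaller system again satisfies $Q\leq\delta$ on $\mathscr B$. After $N$ applications of this argument, the remaining vertical system has measure at most $2^{-N}|V|$, and the lemma follows.
\end{proof}

\begin{proposition}[Crossing Lemma]\label{crossing}
Suppose that $|U\cap V|>0$ and set
\begin{equation}\label{densities}
\rho=\frac{|U\cap V|}{|U|}\,,\qquad\kappa=\frac{|U\cap V|}{|V|}\,,\qquad\ell=\log\frac2{\rho\kappa}\,.
\end{equation}
There exist $I\in\cI$ and $J\in\cJ$ such that $P(I,J)\geq c\,\kappa\,\ell^{-3}$ and $Q(I,J)\geq c\,\rho\,\ell^{-3}$, where $c>0$ is absolute.
\end{proposition}

\begin{proof}
Choose a positive integer $N\leq C\ell$ with $N2^{-N}\leq\rho\kappa/8$. By Lemma \ref{onesided}, the sets $Z_{I,J}$ with $Q(I,J)\leq\rho/(64N^3)$ have total measure at most $\frac38|U\cap V|$. Exchanging $X$ and $Y$, the same holds for those with $P(I,J)\leq\kappa/(64N^3)$. Some pair is therefore of neither kind.
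\end{proof}

\section{Muckenhoupt Weights on Product Spaces}

From now on, $\X=\X_1\times\dots\times\X_n$ and $\cG=\cG_1\times\dots\times\cG_n$, where each $\cG_i$ is admissible with doubling constant $b$. In this section, $c$ and $C$ denote positive constants depending only on $p$ and $b$.

\subsection{A relation between weights}

If $G$ is a product of generators in some of the variables, then $\av uG$ and $\lav vG$ are computed in those variables, and are functions of the remaining ones.

\begin{definition}\label{defprec}
Let $\Lambda\subset\{1,\dots,n\}$. For weights $u$ and $v$, we write $u\prec_\Lambda v$ if $u\leq v$ and, for every nonempty $\Lambda_0\subset\Lambda$ and every $G\in\prod_{i\in\Lambda_0}\cG_i$,
$$
\av uG\leq\lav vG\quad\text{almost everywhere.}
$$
We abbreviate $\prec_{\{i\}}$ to $\prec_i$. We write $u\prec_*v$ if there are weights $\psi_1,\dots,\psi_{n-1}$ such that
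$$
u\prec_1\psi_1\prec_2\dots\prec_{n-1}\psi_{n-1}\prec_nv\,.
$$
\end{definition}

For positive $s$ and $t$, let $s\oplus t=(s^{-q}+t^{-q})^{-1/q}$. This function is increasing, concave, and at most $\min(s,t)$.

\begin{lemma}\label{rules}
Let $\prec$ be one of the relations $\prec_\Lambda$ or $\prec_*$.
\begin{enumerate}
\item[(i)] The relation $u\prec v$ is preserved on decreasing $u$, increasing $v$, or multiplying both by a positive constant.
\item[(ii)] If $u_0\prec v_0$, $u_1\prec v_1$, and $0<t<1$, then
$$
u_0^{1-t}u_1^t\prec v_0^{1-t}v_1^t\,,\qquad u_1^t\prec v_1^t\,,\qquad u_0+u_1\prec v_0+v_1\,,\qquad u_0\oplus u_1\prec v_0\oplus v_1\,.
$$
\item[(iii)] If $\Lambda\cap\Lambda'=\emptyset$ and $u\prec_\Lambda\psi\prec_{\Lambda'}v$, then $u\prec_{\Lambda\cup\Lambda'}v$.
\item[(iv)] If $\av uG\leq\lav vG$ for all $G\in\cG$, then $u\prec_{\{1,\dots,n\}}v$.
\end{enumerate}
\end{lemma}

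\begin{proof}
It suffices to check (i) and (ii) for $\prec_\Lambda$, and (i) is clear. The first relation in (ii) follows from H\"older's inequality, and the second is the case $u_0=v_0=1$. The third follows from Minkowski's inequality for the negative exponent $-q$, which says that $v\mapsto\lav vG$ is superadditive. The fourth holds because $\av{u_0\oplus u_1}G\leq\av{u_0}G\oplus\av{u_1}G$ and $\lav{v_0\oplus v_1}G=\lav{v_0}G\oplus\lav{v_1}G$.

For (iii), let $G$ and $H$ be products of generators in variables from $\Lambda$ and $\Lambda'$, respectively. Averaging in no variables is understood as the identity. The integral form of the same Minkowski inequality gives
$$
\av u{G\times H}\leq\av{\lav\psi G}H\leq\lav{\av\psi H}G\leq\lav v{G\times H}\,.
$$

For (iv), let $G$ be a product of generators in a proper, possibly empty, subset of the variables. If $\av uG>\lav vG$ on a set of positive measure, then for some $0<s<t$ the set $E=\{\av uG>t,\ \lav vG<s\}$ has positive measure. By Lemma \ref{products}, the product of the remaining families satisfies (A2). It therefore has members $H$ in which the density $\tau$ of $E$ is arbitrarily close to $1$. This contradicts $\tau t\leq\av u{G\times H}\leq\lav v{G\times H}\leq\tau^{1-p}s$.
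\end{proof}

For weights $u\leq v$ and $0<\theta<1$, let $\cK=\{\psi:u^\theta\leq\psi\leq v^\theta\}$. We will use the following compactness property twice.

\begin{lemma}\label{compact}
Consider a family of convex subsets of $\cK$, each closed under almost everywhere convergence. If every finite subfamily has a common point, then so does the whole family.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure equivalent to $\mu$. The map $\psi\mapsto\psi v^{-\theta}$ takes these sets to bounded, closed, convex subsets of $L^2(\nu)$, which are weakly compact.
\end{proof}

\subsection{Splitting the relation}

The main step is a converse to Lemma \ref{rules}(iii) for two variables, with a small loss in the exponent.

\begin{proposition}\label{splitting}
Let $i,j\in\{1,\dots,n\}$, possibly equal, and $\frac12\leq\theta<1$. If $u\prec_{\{i,j\}}v$, then there is a weight $\psi$ such that
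$$
u^\theta\prec_i\psi\prec_j(1-\theta)^{-C}v^\theta\,.
$$
\end{proposition}

We find $\psi$ by duality, in the manner of \cite[Chapter VI]{gcrf}. Call $(\alpha,\beta)$ a \emph{test pair} if
\begin{equation}\label{test}
\alpha=\sum_{G\in\cG_i}a_G\av uG^{\theta q}\chi_G(x_i)\,,\qquad\beta=\sum_{H\in\cG_j}d_H\left(\lav vH\right)^{-\theta}\chi_H(x_j)\,,
\end{equation}
where the sums are finite, the functions $a_G\geq0$ do not depend on $x_i$, the functions $d_H\geq0$ do not depend on $x_j$, and
$$
\sum_G\int a_G\chi_G\,d\mu\leq1\,,\qquad\sum_H\int d_H\chi_H\,d\mu\leq1\,.
$$
The test pairs form a convex set. The means in \eqref{test} are positive and finite almost everywhere, because $u\prec_{\{i,j\}}v$.

\begin{lemma}\label{dual}
Under the hypotheses of Proposition \ref{splitting}, every test pair satisfies
$$
\int\alpha^{1/p'}\beta^{1/p}\,d\mu\leq C(1-\theta)^{-5}\,.
$$
\end{lemma}

\begin{proof}
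Apply Lemma \ref{nested} to the generators occurring in $\alpha$, and separately to those occurring in $\beta$. Replace each generator by the set that contains it. The old functions $\alpha$ and $\beta$ are at most $C$ times the new ones, and the normalizations change by at most $C$. As $t^{1/p}$ and $t^{1/p'}$ are subadditive, we may assume that the sums in \eqref{test} run over single nested families $\cI$ and $\cJ$ satisfying Lemma \ref{nested}(ii).

For $k,l\in\Z$, define $f_k,g_l\geq0$ by
$$
f_k^{p'}=\sum_{I\in\cI}a_I\chi_I\,\chi_{\{2^k\leq\av uI<2^{k+1}\}}\,,\qquad
g_l^p=\sum_{J\in\cJ}d_J\chi_J\,\chi_{\{2^{l-1}<\lav vJ\leq2^l\}}\,.
$$
Then $\sum_k\int f_k^{p'}\leq1$, $\sum_l\int g_l^p\leq1$, and
\begin{equation}\label{doublesum}
\int\alpha^{1/p'}\beta^{1/p}\leq C\sum_{k,l}2^{(k-l)\theta/p}\int f_kg_l\,.
\end{equation}
We claim that, for $m=k-l\geq1$,
\begin{equation}\label{decay}
\int f_kg_l\leq Cm^42^{-m/p}\int\left(f_k^{p'}+g_l^p\right).
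\end{equation}
For $m\leq0$ we use $f_kg_l\leq f_k^{p'}+g_l^p$ instead. Granting the claim, the right-hand side of \eqref{doublesum} is at most
$$
C\sum_{m\leq0}2^{m\theta/p}+C\sum_{m\geq1}m^42^{-m(1-\theta)/p}\leq C(1-\theta)^{-5}\,.
$$

It suffices to prove \eqref{decay} for almost every fixed value of the variables other than $x_i$ and $x_j$. Only finitely many generators are involved, so we may assume that the hypothesis holds for all of them at that value, and that the right-hand side of \eqref{decay} is finite. For $s,t\in\Z$, let $U_s=\{f_k>2^s\}$ and $V_t=\{g_l>2^t\}$. We first show that
\begin{equation}\label{restricted}
|U_s\cap V_t|\leq Cm^32^{-m/p}|U_s|^{1/p'}|V_t|^{1/p}\,.
\end{equation}

Write $U=U_s$ and $V=V_t$, assume that $|U\cap V|>0$, and define $\rho$, $\kappa$, and $\ell$ by \eqref{densities}. On a slice in the direction $x_i$, consider the $I\in\cI$ with $2^k\leq\av uI<2^{k+1}$. If a point is in $U$, then so is the smallest such $I$ containing it, since $\cI$ is nested. Hence the slice of $U$ is the disjoint union of the maximal such $I$ that it contains. This decomposition is measurable, being determined by finitely many inequalities. In the same way, each slice of $V$ in the direction $x_j$ is a disjoint union of sets $J\in\cJ$ with $\av{v^{-q}}J\geq2^{-lq}$. We will find a product $R$ of generators in the variables $\{i,j\}$ such that
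\begin{equation}\label{witness}
\av uR\geq c\,2^k\kappa\,\ell^{-3}\,,\qquad\av{v^{-q}}R\geq c\,2^{-lq}\rho\,\ell^{-3}\,.
\end{equation}

If $i\neq j$, we have written $U$ and $V$ as the unions of a horizontal and a vertical system, and
$$
\av u{I\times J}\geq2^kP(I,J)\,,\qquad\av{v^{-q}}{I\times J}\geq2^{-lq}Q(I,J)\,.
$$
Choose $I$ and $J$ by Proposition \ref{crossing} and take $R=\widehat I\times\widehat J$.

If $i=j$, then $|U\cap V|=\sum|I\cap J|$, summed over the sets $I$ making up $U$ and the sets $J$ making up $V$. Suppose that the pairs with $|\widehat J|\leq|\widehat I|$ contribute at least half of this sum; the other case is symmetric. Then, for some $I$, the sets $J$ that meet $I$ and satisfy $|\widehat J|\leq|\widehat I|$ have total measure at least $\rho|I|/2$. They lie, together with $I$, in the double $R$ of $\widehat I$. Since $|R|\leq b^2|I|$ and $\kappa\leq1$, \eqref{witness} holds.

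Let $\eta=\kappa^{1/p}\rho^{1/p'}$, and note that $\ell\leq C\log(2/\eta)$. The hypothesis $\av uR\av{v^{-q}}R^{p-1}\leq1$ and \eqref{witness} give
$$
\eta\leq C2^{-m/p}\log^3(2/\eta)\,.
$$
Either $\eta\leq2^{-m/p}$ or $\log(2/\eta)\leq Cm$. In both cases $\eta\leq Cm^32^{-m/p}$, which is \eqref{restricted}.

Finally, let $A_s=2^{sp'}|U_s|$, $B_t=2^{tp}|V_t|$, and $\Delta=sp'-tp$. Then $2^{s+t}|U_s|=2^{-\Delta/p}A_s$ and $2^{s+t}|V_t|=2^{\Delta/p'}B_t$. Combining these identities with \eqref{restricted},
$$
\int f_kg_l\leq\sum_{s,t}2^{s+t}|U_s\cap V_t|\leq\sum_{s,t}\min\left\{Cm^32^{-m/p},\,2^{-|\Delta|/(pp')}\right\}(A_s+B_t)\,.
$$
Use the first bound when $|\Delta|\leq p'm$ and the second otherwise. With either $s$ or $t$ fixed, the minima then sum to at most $Cm^42^{-m/p}$. Since $\sum_sA_s\leq2\int f_k^{p'}$ and $\sum_tB_t\leq2\int g_l^p$, this proves \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{splitting}]
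For a test pair $\tau=(\alpha,\beta)$ and $\psi\in\cK$, let
$$
\Phi_\tau(\psi)=\int\left(\alpha\psi^{-q}+\beta\psi\right)d\mu\,.
$$
This is convex in $\psi$ and affine in $\tau$. Given $\tau$, let $\psi$ be the pointwise truncation of $(\alpha/\beta)^{1/p'}$ to the interval $[u^\theta,v^\theta]$, with $\psi=v^\theta$ where $\beta=0$. Then
$$
\alpha\psi^{-q}+\beta\psi\leq2\alpha^{1/p'}\beta^{1/p}+\alpha v^{-\theta q}+\beta u^\theta\,.
$$
The last two terms have integral at most $1$ each, by Jensen's inequality and the relations $u\prec_iv$ and $u\prec_jv$. By Lemma \ref{dual}, for every $\tau$ there is therefore a $\psi\in\cK$ with $\Phi_\tau(\psi)\leq K:=C(1-\theta)^{-5}$, where we take $C\geq1$.

We claim that a single $\psi\in\cK$ satisfies $\Phi_\tau(\psi)\leq3K$ for all $\tau$. By Fatou's lemma and Lemma \ref{compact}, it is enough to treat finitely many pairs $\tau_1,\dots,\tau_M$. The set
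$$
\mathcal E=\left\{z\in\R^M:\ \text{for some }\psi\in\cK,\ \Phi_{\tau_h}(\psi)\leq z_h\text{ for all }h\right\}
$$
is convex and stable under increasing the coordinates. It is nonempty, as one sees by considering the mean of the $\tau_h$. If it did not contain $(3K,\dots,3K)$, there would be a probability vector $\pi$ with $\pi\cdot z\geq3K$ on $\mathcal E$. But the weight associated with the test pair $\sum_h\frac12(\pi_h+\frac1M)\tau_h$ yields a point $z\in\mathcal E$ with $\pi\cdot z\leq2K$. This proves the claim.

Taking test pairs with a single term and an arbitrary coefficient, we obtain, almost everywhere,
$$
\av{u^\theta}G\leq\av uG^\theta\leq(3K)^{p-1}\lav\psi G\,,\qquad\av\psi H\leq3K\left(\lav vH\right)^\theta\leq3K\lav{v^\theta}H
$$
for each $G\in\cG_i$ and $H\in\cG_j$. Thus $u^\theta\prec_i(3K)^{p-1}\psi\prec_j(3K)^pv^\theta$.
\end{proof}

\subsection{Closing the gap}

If $u\prec_*v$ and $v\leq Au$, then $[u]_{A_p}\leq A$ by Lemma \ref{rules}(iii). We will therefore move $u$ and $v$ towards each other while keeping the relation between them. Write
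$$
L(\theta)=n^2\log\frac{2n}{1-\theta}\,.
$$

\begin{lemma}\label{midpoint}
Let $\frac12\leq\theta<1$. If $u\prec_*v$, then there is a weight $\psi$ with $u^\theta\prec_*\psi\prec_*e^{CL(\theta)}v^\theta$.
\end{lemma}

\begin{proof}
To a chain of weights $\psi_0\prec_{i_1}\psi_1\prec_{i_2}\dots\prec_{i_k}\psi_k$, associate the word $i_1i_2\dots i_k$. Let $M=n(n+1)/2$ and $\theta_0=\theta^{1/M}$, so that $1-\theta_0\geq(1-\theta)/M$.

Two moves are available. By Proposition \ref{splitting} with $i=j$, a letter $i$ can be replaced by $ii$. By Lemma \ref{rules}(iii) followed by Proposition \ref{splitting}, two adjacent distinct letters $ij$ can be replaced by $ji$. In either move, we raise all the other weights of the chain to the power $\theta_0$, and multiply those to the right of the change by $(1-\theta_0)^{-C}$. By Lemma \ref{rules}, the result is again a chain.

Starting from the word $12\dots n$, we reach $1122\dots nn$ in $n$ moves, and then $12\dots n\,12\dots n$ in $n(n-1)/2$ further moves. The final chain begins at $u^\theta$ and ends at a weight no larger than $(1-\theta_0)^{-CM}v^\theta$. Take $\psi$ to be its middle term.
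\end{proof}

\begin{lemma}\label{halving}
Let $\frac12\leq\theta<1$ and $0<\eta\leq1$. If $u\prec_*v$, then there are weights $\widetilde u\prec_*\widetilde v$ such that
$$
\widetilde u\geq u^\theta\,,\qquad\widetilde v\leq e^{p\eta/2}v^\theta\,,\qquad\log\frac{\widetilde v}{\widetilde u}\leq\frac12\log\frac vu+CL(\theta)+\frac p2\log\frac2\eta\,.
$$
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma \ref{midpoint}, and let $K=e^{CL(\theta)}$ be the constant there. Set
$$
\psi_-=u^\theta+\eta K^{-1}\psi\,,\qquad\psi_+=v^\theta\oplus\left(\eta^{1-p}\psi\right).
$$
Since $u^\theta\prec_*v^\theta$ and $u^\theta\oplus(\eta^{1-p}u^\theta)=(1+\eta)^{1-p}u^\theta$, Lemma \ref{rules} gives
$$
\psi_-\prec_*(1+\eta)v^\theta\,,\qquad u^\theta\prec_*(1+\eta)^{p-1}\psi_+\,.
$$
Taking geometric means,
$$
\widetilde u:=(u^\theta\psi_-)^{1/2}\prec_*(1+\eta)^{p/2}(v^\theta\psi_+)^{1/2}=:\widetilde v\,.
$$
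The three inequalities follow from $\psi_-\geq u^\theta$, $\psi_+\leq v^\theta$, $\psi_+/\psi_-\leq K\eta^{-p}$, and $u\leq v$.
\end{proof}

\begin{theorem}\label{core}
Let $0<\theta<1$. If $u\prec_*v$, then there is a weight $w$ with $u^\theta\leq w\leq v^\theta$ and $[w]_{A_p}\leq e^{CL(\theta)}$.
\end{theorem}

\begin{proof}
Since $[w^t]_{A_p}\leq[w]_{A_p}$ for $0<t<1$, we may assume that $\theta\geq\frac12$. Let $\theta_j=\theta^{2^{-j}}$. Then $1-\theta_j\geq2^{-j}(1-\theta)$, and so $L(\theta_j)\leq(j+1)L(\theta)$.

Fix $k\in\N$ and set $(u_k,v_k)=(u^{\theta_k},v^{\theta_k})$. For $j=k,k-1,\dots,1$, obtain $(u_{j-1},v_{j-1})$ from $(u_j,v_j)$ by Lemma \ref{halving} with the parameters $\theta_j$ and $\eta=2^{-j}$. The steps with the largest constants come first, and the later steps damp those constants. Indeed,
$$
\log\frac{v_{j-1}}{u_{j-1}}\leq\frac12\log\frac{v_j}{u_j}+CjL(\theta)\,,
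$$
and therefore
$$
\log\frac{v_0}{u_0}\leq2^{-k}\log\frac vu+CL(\theta)\sum_{j\geq1}j2^{1-j}\,.
$$
As $\theta_k\prod_{j=1}^k\theta_j=\theta$, we also have $u^\theta\leq u_0\leq v_0\leq e^{p/2}v^\theta$.

The weight $w=\min(u_0,v^\theta)$ thus lies in $\cK$ and satisfies $w\leq u_0\leq e^{p/2}w$. Since $u_0\prec_*v_0$, Lemma \ref{rules}(iii) gives
\begin{equation}\label{almost}
\av wG\leq A\,\lav{(v/u)^{2^{-k}}w}G\qquad\text{for all }G\in\cG\,,
\end{equation}
where $A=e^{CL(\theta)}$ does not depend on $k$.

The set of $w\in\cK$ satisfying \eqref{almost} is therefore nonempty. It is convex by Minkowski's inequality, it is closed under almost everywhere convergence by Fatou's lemma, and it decreases with $k$. By Lemma \ref{compact}, one $w\in\cK$ satisfies \eqref{almost} for every $k$. Letting $k\to\infty$, monotone convergence gives $[w]_{A_p}\leq A$.
\end{proof}

\subsection{Proofs of Theorems \ref{weights} and \ref{insertion}}

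Both proofs use only that the factors are admissible.

\begin{proof}[Proof of Theorem \ref{weights}]
Let $W=[w]_{A_p}$. By Lemma \ref{rules}(iv), $w\prec_iWw$ for each $i$. Hence
$$
w\prec_1Ww\prec_2W^2w\prec_3\dots\prec_nW^nw\,.
$$
Apply Theorem \ref{core} with $u=w$ and $v=W^nw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{insertion}]
By H\"older's inequality we may assume that $r\leq4$. Let $\theta=r^{-1/2}$. By \eqref{bump} and Lemma \ref{rules}(iv), $u^r\prec_{\{1,2\}}v^r$, and in particular $u\leq v$. Proposition \ref{splitting} gives $u^{r\theta}\prec_*Kv^{r\theta}$ with $K=(1-\theta)^{-C}$. Theorem \ref{core} then gives a weight $w_0$ with $u\leq w_0\leq Kv$ and $[w_0]_{A_p}\leq e^{CL(\theta)}$. The weight $w=\min(w_0,v)$ satisfies $u\leq w\leq v$ and $w\leq w_0\leq Kw$, so $[w]_{A_p}\leq K[w_0]_{A_p}$.
\end{proof}

\begin{corollary}\label{operators}
In the setting of Theorem \ref{insertion}, let $T$ be an operator that is bounded on $L^p(w)$ for every $w\in A_p(\X,\cG)$. If the supremum in \eqref{bump} is finite for some $r>1$, then $T$ is bounded from $L^p(v)$ to $L^p(u)$.
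\end{corollary}

\begin{proof}
After multiplying $v$ by a constant, Theorem \ref{insertion} applies. If $K$ is the norm of $T$ on $L^p(w)$, then
$$
\|Tf\|_{L^p(u)}\leq\|Tf\|_{L^p(w)}\leq K\|f\|_{L^p(w)}\leq K\|f\|_{L^p(v)}\,.\qedhere
$$
\end{proof}

On $\R^{d_1}\times\R^{d_2}$, with $\cG$ the products of cubes, the corollary applies to the product singular integrals of R.~Fefferman and Stein \cite{fs}, among them the double Hilbert transform. It also applies to every iterate of the strong maximal operator.

\begin{remark}
Theorems \ref{weights} and \ref{core} hold for all $n$ because the proof of Lemma \ref{midpoint} exchanges only two variables at a time. Theorem \ref{insertion} for $n\geq3$ would require passing from $\prec_{\{1,\dots,n\}}$ to $\prec_*$, which we have not proved.
\end{remark}

\section{The Distance to $L^\infty$}

The following statement separates the hypotheses needed for the two halves of Theorem \ref{main}.

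\begin{theorem}\label{distance}
Let $\cG$ be a product of $n$ admissible families with doubling constant $b$, and let $f\in\BMO$. Then
$$
\dist(f,L^\infty)\leq C_b\,n^2\log(2n)\,\eps(f)\,.
$$
If each factor has the JNP, then also $\dist(f,L^\infty)\geq c\,\eps(f)$, where $c>0$ depends only on $n$ and the John-Nirenberg constants of the factors.
\end{theorem}

\begin{proof}
Suppose that $w=e^{f/\eps}\in A_2(\X,\cG)$. Apply Theorem \ref{weights}, which was proved for admissible factors, with $p=2$ and $\theta=\frac12$. Set $g=2\eps\log\widetilde w$. Then
$$
0\leq g-f\leq n\eps\log[w]_{A_2}\,,
$$
so $f-g\in L^\infty$. By \eqref{A2},
$$
\|g\|_{\BMO}\leq2\eps\log\left(2[\widetilde w]_{A_2}\right)\leq C_b\,n^2\log(2n)\,\eps\,.
$$
Taking the infimum over $\eps$ proves the first inequality.

If the factors have the JNP, then $\cG$ has it by Lemma \ref{products}, say with constant $c$. Let $h\in L^\infty$ and $t>\|f-h\|_{\BMO}$. By \eqref{A2}, $e^{c(f-h)/t}\in A_2(\X,\cG)$. As $h$ is bounded, $e^{cf/t}\in A_2(\X,\cG)$ as well, and so $c\,\eps(f)\leq t$.
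\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Denjoy families are admissible and have the JNP, so Theorem \ref{distance} applies. For strong BMO, each factor is the family of intervals of $\R$, which is admissible with $b=3$. Korenovskii's inequality \cite{kor} states that, on every rectangle $G$,
$$
|\{x\in G:|f(x)-\av fG|>t\}|\leq C|G|\exp\left(-\frac{2t}{e\|f\|_{\BMO}}\right).
$$
The last paragraph of the preceding proof therefore works with any $c<2/e$.
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{main}, a function $f\in\BMO$ belongs to the closure of $L^\infty$ if and only if $e^{tf}\in A_2(\X,\cG)$ for every $t>0$.
\end{corollary}

\section{Examples}

\subsection{Dependence on the number of parameters}

The John-Nirenberg inequality for strong BMO does not depend on the dimension. The Garnett-Jones theorem does.

\begin{example}
Let $\cG$ consist of the rectangles of $\R^n$ with sides parallel to the axes, and let $f(x)=\sum_{i=1}^n\log|x_i|$. The weight $\prod_i|x_i|^{1/\eps}$ is in $A_2(\X,\cG)$ exactly when $\eps>1$, so $\eps(f)=1$.

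On $G=(0,1)^n$, let $\phi$ be the function $\sgn(f-\av fG)$ minus its mean. For $t\in(0,\infty)^n$, write $tx=(t_1x_1,\dots,t_nx_n)$, and note that $f(tx)-f(x)$ does not depend on $x$. Testing on the rectangle $tG$ gives, for every $h\in L^\infty$,
$$
\|f-h\|_{\BMO}\geq\int_G(f-h)(tx)\phi(x)\,dx=\int_G|f-\av fG|-\int_Gh(tx)\phi(x)\,dx\,.
$$
Average over $t\in[1,T]^n$ with respect to the normalized measure $\prod_idt_i/t_i$. The averages $h_T(x)$ of $h(tx)$ are uniformly bounded, and $h_T(x)-h_T(1,\dots,1)\to0$ for each $x\in G$ as $T\to\infty$. Since $\int_G\phi=0$, the last term vanishes in the limit. Hence
$$
\dist(f,L^\infty)\geq\int_G|f-\av fG|\,.
$$
The right-hand side is the mean absolute deviation of a sum of $n$ independent standard exponential variables, which is asymptotic to $\sqrt{2n/\pi}$. The best constant $C$ for strong BMO in Theorem \ref{main} thus lies between constant multiples of $\sqrt n$ and $n^2\log(2n)$.
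\end{example}

\subsection{Products of spaces of homogeneous type}

\begin{example}
Consider the balls of a space of homogeneous type, under the standing assumptions of \cite[Section 6.3]{dgl}. As explained there, they have the JNP and satisfy the Lebesgue differentiation theorem, which gives (A2).

To check (A1), fix a ball $B$ and consider the balls $H$ that meet $B$ and satisfy $|H|\leq|B|$. If their radii are bounded, choose one whose radius exceeds half the supremum. A fixed dilate of it contains all the others and has measure at most $C|B|$. If the radii are unbounded, then fixed dilates of these balls exhaust $X$, so $|X|\leq C|B|$. A space of homogeneous type of finite measure is bounded, so $X$ is a ball and serves as the double.

The balls are therefore admissible. Theorems \ref{main}, \ref{weights}, and \ref{insertion} hold for products of such spaces, with $\cG$ the products of balls.
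\end{example}

\subsection{The doubling property}

The last example shows that (A1) cannot be dropped from Theorem \ref{distance}, even for one factor with the JNP.

\begin{example}
Let $\cG$ consist of the intervals of $\R$ of length at most $1$. It satisfies (A2), and it has the JNP by the classical theorem. For $f(x)=x$ we have $\eps(f)=0$.

Let $h\in L^\infty$ and $g=f-h$. The means of $g$ on two adjacent intervals of length $\frac12$ differ by at most $2\|g\|_{\BMO}$. Summing over $m$ consecutive pairs gives
$$
\frac m2-2\|h\|_\infty\leq2m\|g\|_{\BMO}\,.
$$
Letting $m\to\infty$, we obtain $\dist(f,L^\infty)\geq\frac14$.
\end{example}

\end{document}
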